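\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf Self-Dual Orbifolds with Non-Abelian Symmetry,\\
Cone Angles and a Connection Problem for Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the compact self-dual four-orbifolds which have a non-abelian compact connected group of symmetries and are not conformally flat. We assume neither the Einstein equation nor a diagonal form of the metric. They are the orbifolds of LeBrun, those of Hitchin, and a one-parameter family given by theta functions, together with finite quotients and covers. The last family accounts for all the $SU(2)$-invariant deformations of LeBrun's structure on the compactified bundle ${\cal O}(-4)$, whose description was asked for by Honda.

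We also find all the $SO(3)$-invariant self-dual metrics on $S^4$ with conical edges along the two Veronese surfaces. For cone angles $\alpha_0\geq\alpha_1$ such a metric exists if and only if $\alpha_0\geq 2\pi\geq\alpha_1$ or $\alpha_0=\alpha_1+2\pi$, and its conformal class is unique. The proof rests on a real connection problem for a Painlev\'e VI equation, in which a monodromy invariant also excludes the poles.
\end{abstract}

\section{Introduction}

The Weyl tensor of an oriented Riemannian four-manifold has two halves $W^\pm$. We call a metric, or its conformal class, {\it self-dual} if one of the two halves vanishes; the orientation can be chosen afterwards. Compact self-dual manifolds with large symmetry are classified. Poon \cite{Poon} treated conformal groups of dimension at least three, and Fujiki \cite{Fujiki} treated actions of the two-torus with non-zero Euler characteristic. Orbifolds enter the theory as limits of manifolds and as compactifications of asymptotically locally Euclidean spaces, and there are many more of them. Wright \cite{Wright} classified the toric ones with positive Euler characteristic. In this paper we treat the non-abelian groups.

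A non-abelian compact connected group contains $SU(2)$ or $SO(3)$, so it is enough to consider $G=SU(2)$. When the orbits have dimension three, self-duality reduces to Painlev\'e equations. This was shown by Tod \cite{Tod} for diagonal metrics, and by Maszczyk, Mason and Woodhouse \cite{MMW} and Hitchin \cite{H1} in general. The reduction is local. To know which solutions close up to a compact space one has to follow a transcendent from one singular orbit to the other. Hitchin did this for Einstein metrics, where the equation is solved by theta functions \cite{H1,BK}. He found Einstein orbifold metrics on $S^4$ with cone angle $2\pi/m$ along a Veronese surface \cite{H2}; real values of $m$ are discussed by Atiyah and LeBrun \cite{AL}.

Without the Einstein condition only local statements were available, as far as we know. Lock and Viaclovsky \cite{LV} proved that Hitchin's orbifolds are rigid under small self-dual deformations. LeBrun's structures \cite{LeB} on the compactified bundles $\widehat{{\cal O}(-n)}$ are in general not rigid \cite{V}. Honda \cite{Honda} found by deformation theory that for $n=4$ there is a one-dimensional family of small $SU(2)$-invariant deformations, and he asked for a concrete description of it.

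\medskip
We fix the notation. Let $X_1,X_2,X_3$ be a basis of the Lie algebra of $G$ with $[X_1,X_2]=X_3$ and cyclic permutations, and let $\sigma_i$ be the dual left-invariant forms. The unit sphere has metric $\frac14\sum\sigma_i^2$. We put
$$K=\exp({\bf R}X_3),\qquad Q_8=\{\pm1,\pm e^{\pi X_1},\pm e^{\pi X_2},\pm e^{\pi X_3}\},\qquad {\bf Z}_4=Q_8\cap K .$$
Up to a conformal factor, LeBrun's metrics are
\begin{equation}\label{LB}
\frac{dy^2}{y^2F}+\sigma_1^2+\sigma_2^2+F\sigma_3^2,\qquad F=(1-y)\bigl(1+(n-1)y\bigr),\qquad 0<y<1,\quad n>0 .
\end{equation}
Let $\theta_a(z)=\theta_a(z,q)$ be Jacobi's theta functions as in \cite{WW}, let $\theta_a'=\partial\theta_a/\partial z$ and $\vartheta_a=\theta_a(0)$. For a constant $z$ we put
\begin{equation}\label{gz}
g_z=\frac{dq^2}{q^2}+\sum_{i=1}^3b_i^2\sigma_i^2,\qquad
b_1=\frac{-2\theta_2(z)}{\vartheta_2\vartheta_3\theta_3'(z)},\quad
b_2=\frac{2\theta_2(z)}{\vartheta_2\vartheta_4\theta_4'(z)},\quad
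b_3=\frac{2\theta_2(z)}{\vartheta_3\vartheta_4\theta_1'(z)} .
\end{equation}

\head{$\bullet$ Results}

\head{i)} The first result is the classification of the orbifolds.

\head{Theorem 1:} {\it Let $M$ be a compact connected oriented four-orbifold with a self-dual conformal structure, invariant under a non-trivial action of $G=SU(2)$. Then either $M$ is conformally flat, or it has two singular orbits and their complement is equivariantly conformal to $(\hbox{interval})\times G/H$ with one of the following metrics.

a) The metric (\ref{LB}). Here $H$ is a finite subgroup of the normalizer of $K$, and $|H\cap K|/n$ is an integer.

b) The metric $g_z$ on $0<q<1$, with $z=\frac{\pi m}{2(m+2)}$ and $m$ a positive integer. Here $H=Q_8$, or $H={\bf Z}_4$ and $m$ is even.

c) The metric $g_z$ on $0<q<e^{-\eta}$, with $z=\frac\pi2+i\eta$ and $\eta>0$. Here $H=Q_8$ or $H={\bf Z}_4$.

Conversely, each of these conformal structures extends to a compact self-dual orbifold.}

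\medskip
Case b) consists of Hitchin's orbifolds and their double covers. Locally, the $g_z$ belong to the theta-function solutions of \cite{H1,BK}. The new point is that no other solution of the self-duality equations can be compactified. In particular we obtain a global answer to Honda's question.

\head{Corollary:} {\it The self-dual conformal structures on $\widehat{{\cal O}(-4)}$ invariant under the standard action of $SU(2)$ are LeBrun's structure and the structures c) with $H={\bf Z}_4$. No two of them are equivariantly equivalent. LeBrun's structure is the limit of the others for $\eta\to\infty$, away from the singular orbits.}

\head{ii)} For arbitrary cone angles the rigidity disappears. Consider a metric
\begin{equation}\label{diag}
g=dt^2+a_1(t)^2\sigma_1^2+a_2(t)^2\sigma_2^2+a_3(t)^2\sigma_3^2,\qquad 0<t<L .
\end{equation}
We say that $t=0$ is an {\it edge of slope} $\beta$ if, after relabelling, $a_1$, $a_2$ and $a_3/t$ extend to positive $C^1$ functions on $[0,L)$ with $a_1(0)=a_2(0)$ and $a_3/t\to\beta$. The same definition applies to $t=L$.

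Let $SO(3)$ act on $S^4$ through its five-dimensional irreducible representation. The singular orbits are two Veronese surfaces $\Sigma_0,\Sigma_1$, and the other orbits are $G/Q_8$. The group $Q_8$ acts on $dt,\sigma_1,\sigma_2,\sigma_3$ by four different characters, so every invariant metric on the complement of $\Sigma_0\cup\Sigma_1$ has the form (\ref{diag}). An edge of slope $\beta$ has cone angle $\pi\beta$.

\head{Theorem 2:} {\it Let $\alpha_0\geq\alpha_1>0$. There is an $SO(3)$-invariant self-dual metric on $S^4\setminus(\Sigma_0\cup\Sigma_1)$ with edges of cone angles $\alpha_0$, $\alpha_1$ along $\Sigma_0$, $\Sigma_1$ if and only if
\begin{equation}\label{angles}
\alpha_0\geq2\pi\geq\alpha_1\qquad\hbox{or}\qquad\alpha_0=\alpha_1+2\pi .
\end{equation}
It is unique up to equivariant diffeomorphisms and conformal changes. If $\alpha_i=2\pi$, it can be chosen smooth along $\Sigma_i$.}

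\medskip
The segment $\alpha_0=2\pi$ is Hitchin's family. To our knowledge the remaining metrics are new. The half-line $\alpha_1=2\pi$ shows that a self-dual metric on $S^4$, singular along only one Veronese surface, exists also for every cone angle larger than $2\pi$.

\head{iii)} The metrics of Theorem 2 have Tod's form \cite{Tod}
\begin{equation}\label{tod}
\frac{dx^2}{x(1-x)}+\frac{(1-x)\,\sigma_1^2}{\Omega_1^2}+\frac{\sigma_2^2}{\Omega_2^2}+\frac{x\,\sigma_3^2}{\Omega_3^2},
\end{equation}
\begin{equation}\label{euler}
\frac{d\Omega_1}{dx}=\frac{\Omega_2\Omega_3}{x},\qquad
\frac{d\Omega_2}{dx}=\frac{\Omega_1\Omega_3}{x(1-x)},\qquad
\frac{d\Omega_3}{dx}=\frac{\Omega_1\Omega_2}{1-x}.
\end{equation}
The system has the first integral $\Omega_1^2-\Omega_2^2+\Omega_3^2=\mu^2$ and is equivalent to a Painlev\'e VI equation with one parameter \cite{Tod,Dub}. The Einstein case is $\mu=\frac12$. The two cone angles are exponents of the solution at the critical points $x=0$ and $x=1$, so we need to connect these points.

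\head{Theorem 3:} {\it For $\mu>0$ and $\kappa>0$, the system (\ref{euler}) has a unique solution such that
\begin{equation}\label{init}
\Omega_1\sim\kappa x^\mu,\qquad\Omega_2\sim\kappa x^\mu,\qquad\Omega_3\to\mu\qquad\hbox{as }x\to0^+ .
\end{equation}
Its components are positive and increasing. The solution exists on the whole of $(0,1)$ and $\nu:=\lim_{x\to1}\Omega_1$ is less than $\frac12$ if and only if
$$\kappa<\kappa_*(\mu):=\frac{\Gamma(\mu+1)^2}{\pi\,\Gamma(2\mu+1)} .$$
In this case $\sin\pi\nu=\kappa/\kappa_*(\mu)$.}

\medskip
In Theorem 2 the parameters are
\begin{equation}\label{param}
\mu=\frac{\pi}{2(\alpha_0-\pi)},\qquad\nu=\frac{\pi}{2(\alpha_1+\pi)},\qquad\kappa=\kappa_*(\mu)\sin\pi\nu .
\end{equation}

The method of evaluating a monodromy invariant at two critical points is due to Jimbo \cite{Jimbo}. Connection formulae for the present equation were given by Dubrovin and Mazzocco \cite{DM} and by Guzzetti \cite{Guz}, who also lists the degenerate cases with exponent $2\mu$, to which (\ref{init}) belongs. Those formulae exclude the exponent $1$, namely $\mu=\frac12$. We need this value, and we also need the absence of poles on the whole interval, so we give a direct proof.

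\medskip
Section \ref{red} contains the reduction to (\ref{euler}), and in particular the proof that the metric is diagonal. We prove Theorem 3 in section \ref{conn} and study the metric at the critical points in section \ref{crit}. Section \ref{theta} treats $\mu=\frac12$. Theorems 1 and 2 are proved in sections \ref{pf1} and \ref{pf2}.

\section{Reduction to Ordinary Differential Equations}\label{red}

\subsection{The self-duality equation}

Let $g=dt^2+h_t$ on $(0,L)\times G$, with $h_t$ left-invariant. Choose left-invariant orthonormal coframes $e^a=E_{ai}(t)\sigma_i$ of $h_t$, parallel in the direction of $t$, with $\det E>0$. Repeated indices are summed in this subsection, a dot is $d/dt$, and $*e^1=e^2\wedge e^3$, etc. We have
$$de^a=S_{ab}\,dt\wedge e^b-N_{ab}*e^b,\qquad S=\dot EE^{-1},\qquad N=\frac{EE^T}{\det E}.$$
The matrix $S$ is the shape operator of the orbit. Both matrices are symmetric, and
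\begin{equation}\label{Ndot}
\dot N=SN+NS-(\tr S)N .
\end{equation}
Put $B=N+S$ and $A=\frac12(\tr N)I-B$. It is standard (see \cite{Ash}) that the forms $A^a=A_{ab}e^b$ are the Levi-Civita connection of one of the bundles $\Lambda^\pm$. Reversing $t$ gives the other bundle. The curvature is
$$dA^a+\tfrac12\epsilon_{abc}A^b\wedge A^c=(\dot A+AS)_{ab}\,dt\wedge e^b+(\cof A-AN)_{ab}*e^b ,$$
where $\cof A$ is the matrix of cofactors. Up to normalization, the corresponding blocks of the curvature operator are
\begin{equation}\label{blocks}
{\cal W}=\dot A+AS-\cof A+AN,\qquad{\cal R}=\dot A+AS+\cof A-AN .
\end{equation}
The trace-free part of ${\cal W}$ is one half of the Weyl tensor, and ${\cal R}$ is the trace-free Ricci tensor. Modulo scalar matrices $\cof A=A^2-(\tr A)A$, so that ${\cal W}=-\dot B-2B^2+(\tr B)B$ modulo scalar matrices. Therefore $g$ is self-dual if and only if, for a suitable direction of $t$,
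\begin{equation}\label{SD}
\dot B+2B^2-(\tr B)B\in{\bf R}\,I .
\end{equation}
{\it From now on the direction of $t$ is chosen so that (\ref{SD}) holds.} The two ends $t=0$ and $t=L$ then play different roles.

\subsection{The singular orbits}\label{sing}

Let $M$ be as in Theorem 1. By averaging we choose an invariant orbifold metric $g$ in the conformal class. The orbits have dimension $0$, $2$ or $3$.

Suppose that the principal orbits have dimension $2$. The isotropy circle of a principal point acts trivially on the normal plane, so near that point $g$ is a warped product of a surface and a round sphere. There is then an orientation reversing local isometry fixing the point. Hence $|W^+|=|W^-|$ on a dense set, and $M$ is conformally flat.

Suppose now that the principal orbits $G/H$ have dimension $3$. The points with non-trivial orbifold group form an invariant set of codimension at least two, so no three-dimensional orbit meets it. The stabilizer of a point on such an orbit preserves the orientations of $M$ and of the orbit, hence it fixes the normal vector. Thus all the three-dimensional orbits are principal. If there are no other orbits, $M$ is a bundle over a circle whose fibre is a rational homology sphere. Its signature is zero, and the signature formula gives $W=0$.

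In the remaining case $M/G=[0,L]$, the two ends are orbits of dimension $2$ or $0$, and $g=dt^2+h_t$ in between. The columns of $E$ are the components, in a parallel frame, of the Killing fields $X_i$ along a normal geodesic. They extend smoothly to the ends in a uniformizing chart. We describe the end $t=0$.

\smallskip
{\it A fixed point.} The Lie algebra acts on ${\bf R}^4$ as one of the two ideals of $so(4)$. Thus $E=tE_1(t)$ with $E_1$ smooth and $2E_1(0)$ orthogonal, and
\begin{equation}\label{nut}
tS\to I,\qquad tN\to2I .
\end{equation}

{\it A surface.} We may assume that $X_3$ vanishes at the end of the geodesic. It rotates the tangent plane of the orbit with speed $1$ and the normal plane with some speed $\beta>0$. In suitable frames $E=E_1(t)\diag(1,1,t)$, with $E_1$ smooth and $E_1(0)=\diag(a,a,\beta)$. Hence
\begin{equation}\label{bolt}
tS\to\diag(0,0,1),\qquad tN\to\diag(1/\beta,1/\beta,0).
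\end{equation}
An orbit of $X_3$ close to the surface has period $\ell=4\pi/|H\cap K|$ in $M$, and period $2\pi/\beta$ in the chart. Therefore
\begin{equation}\label{integer}
\frac{2\pi}{\beta\ell}\ \hbox{ is a positive integer.}
\end{equation}

\head{Lemma 1:} {\it In a suitable basis of the Lie algebra, with the same commutation relations, $g$ has the diagonal form (\ref{diag}).}

\pf Let $C=[N,S]=[N,B]$. The antisymmetric part of the matrix ${\cal R}$ in (\ref{blocks}) is that of $A(S-N)$, which is $-C$. The curvature of $g$ is bounded, so $C$ is bounded. From (\ref{Ndot}) and (\ref{SD}),
$$[\dot N,B]=BC+CB-2(NC+CN)-(\tr S)C,\qquad[N,\dot B]=-2(BC+CB)+(\tr B)C .$$
Adding these equations we get
$$\dot C=-(TC+CT),\qquad T=S+3N-\tfrac12(\tr N)I .$$
For $t\to0$ the eigenvalues of $tT$ tend to $4,4,4$ in the case (\ref{nut}), and to $2/\beta,\,2/\beta,\,1-1/\beta$ in the case (\ref{bolt}). In both cases the sum of any two of them is positive. Since $C$ is antisymmetric, there is $\delta>0$ such that $\frac d{dt}|C|^2\leq-\frac\delta t|C|^2$ for small $t$. So $t^\delta|C|^2$ is non-increasing and tends to zero as $t\to0$. This forces $C=0$ for small $t$, and then for all $t$.

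Rotate the frame so that $N$ and $B$ are diagonal at some $t_0$. Regard the right-hand side of (\ref{SD}) as a given function of $t$. Equations (\ref{Ndot}) and (\ref{SD}) have a diagonal solution with these initial values, so by uniqueness $N$ and $S$ are always diagonal. The matrix $E(t_0)$ is a positive diagonal matrix times a rotation, which we absorb in the basis $X_i$. Then $\dot E=SE$ shows that $E$ is always diagonal. \eop

Thus each end is either an edge or a {\it nut}. At $t=0$ the latter means that the $a_i/t$ extend to $C^1$ functions with value $\frac12$.

\head{Smoothness criterion} (cf. \cite{VZ}). Let $t=0$ be an edge satisfying (\ref{integer}), and let $a_3^2/t^2$ and $a_1^2+a_2^2$ be smooth functions of $t^2$. Suppose that $a_1\equiv a_2$, or that $j=2/\beta$ is an integer and $(a_1^2-a_2^2)/t^j$ is a smooth function of $t^2$. Then $g$ extends to a smooth orbifold metric. Indeed, locally $\sigma_3=d\psi+\omega_3$ and $\sigma_1+i\sigma_2=e^{\pm i\psi}\omega$, where $\omega_3,\omega$ are forms on $G/K$. In the normal coordinate $te^{i\beta\psi}$ the tensors
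$$dt^2+\beta^2t^2\sigma_3^2,\qquad t^2\sigma_3,\qquad\sigma_1^2+\sigma_2^2,\qquad t^j(\sigma_1^2-\sigma_2^2)$$
are smooth. We may replace $t$ in the criterion by any $\rho$ such that $dt/d\rho$ is a positive smooth function of $\rho^2$. At a fixed point we will use the fact that $r\,dr$ and $r^2\sigma_i$ are smooth forms on ${\bf R}^4$, where $r$ is the radius.

\subsection{Diagonal metrics}

Let (\ref{diag}) be a solution of (\ref{SD}) whose ends are edges or nuts. We do not assume that it comes from an orbifold. Put $p_i=1/a_i$. We have $N_1=p_2p_3/p_1$ and $S_1=-\dot p_1/p_1$. The definition of $B$ and equation (\ref{SD}) become
\begin{equation}\label{pB}
\dot p_1=p_2p_3-B_1p_1,\qquad\frac d{dt}(B_1-B_2)=(B_3-B_1-B_2)(B_1-B_2),
\end{equation}
with the equations obtained by permuting the indices. Each difference $B_i-B_j$ vanishes identically or nowhere. If $B_1\equiv B_2$, then
\begin{equation}\label{p12}
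\frac d{dt}(p_1-p_2)=-(p_3+B_1)(p_1-p_2).
\end{equation}

\head{Lemma 2:} {\it One of the following holds.

1) Both ends are nuts and $a_1\equiv a_2\equiv a_3$. The metric is conformally flat.

2) The end $t=0$ is an edge of slope $\beta$, the end $t=L$ is a nut, and the metric is conformal to (\ref{LB}) with $n=2\beta$.

3) The end $t=0$ is an edge of slope $\beta\geq2$. The indices can be chosen so that $a_3\to0$ there and $B_1<B_2<B_3$ on $(0,L)$.}

\pf Let $t=0$ be a nut. Then $B_i=3/t+O(1)$ and $p_i=2/t+O(1)$. By (\ref{pB}), a non-zero difference $B_i-B_j$ would grow like $t^{-3}$, so all the $B_i$ are equal. By (\ref{p12}), a non-zero difference $p_i-p_j$ would grow like $t^{-5}$. This is case 1).

Let $t=0$ be an edge with $a_3\to0$. Then
$$B_1=\frac1{\beta t}+O(1),\qquad B_2=\frac1{\beta t}+O(1),\qquad B_3=\frac1t+O(1).$$
In particular $B_2-B_1$ is bounded, while (\ref{pB}) gives
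\begin{equation}\label{B21}
B_2-B_1=c\,t^{1-2/\beta}\bigl(1+O(t)\bigr).
\end{equation}
If $c\neq0$ we must have $\beta\geq2$. Then $B_3$ is the largest of the three for small $t$, and hence for all $t$. This is case 3), after interchanging $1$ and $2$ if necessary.

If $c=0$, a non-zero solution of (\ref{p12}) would grow like $t^{-2/\beta}$. Hence $a_1\equiv a_2$. We rescale the metric so that $a_1=a_2=1$, and put $F=a_3^2$, $r=\int_0^tN_3\,dt$. Both $F=a_3^2/a_1^2$ and $r$ are conformal invariants. The function $a_3(B_3-B_1)$ equals $F+\frac12F_r-1$, and by (\ref{pB}) it is a constant multiple of $y:=e^{-r}$. So $F=1+c_1y+c_2y^2$. The conditions $F=0$ and $F_r=2\beta$ at $r=0$ give (\ref{LB}) with $n=2\beta$. An edge at $t=L$ would require $F\to0$, which is impossible because $F>0$ for $0\leq y<1$. Thus $t=L$ is a nut. There $N_3\sim2/(L-t)$, so $y\to0$. This is case 2). \eop

\head{Lemma 3:} {\it In case 3) the metric is conformal to (\ref{tod}), where $\Omega$ solves (\ref{euler}), (\ref{init}) with $\mu=\frac1{2(\beta-1)}$ and some $\kappa>0$.

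If $t=L$ is an edge of slope $\beta_1$, then $a_1\to0$ there, $x$ runs over $(0,1)$, and $\Omega_1\to\frac1{2(\beta_1+1)}$ as $x\to1$. If $t=L$ is a nut, then $x$ runs over an interval $(0,x_0)$ with $x_0<1$, and $\Omega_i\to\infty$ as $x\to x_0$.

Conversely, (\ref{tod}) is self-dual for every positive solution of (\ref{euler}).}

\pf Put $D=B_3-B_1$, $x=(B_2-B_1)/D$, and
\begin{equation}\label{Om}
\Omega_1=\frac{p_1}{2D\sqrt x},\qquad\Omega_2=\frac{p_2}{2D\sqrt{x(1-x)}},\qquad\Omega_3=\frac{p_3}{2D\sqrt{1-x}} .
\end{equation}
The second group of equations in (\ref{pB}) says that $\dot x=2x(1-x)D$ and that the three denominators have logarithmic derivatives $-B_1,-B_2,-B_3$. The first group then becomes (\ref{euler}). Multiplying $g$ by $4D^2x(1-x)$ we obtain (\ref{tod}). The computation can be reversed: choose any positive function $D(x)$, define $t$ by $\dot x=2x(1-x)D$, and define $p_i$ by (\ref{Om}).

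For $t\to0$ we have $tD\to1-1/\beta$. By (\ref{B21}), $x$ is asymptotic to a positive multiple of $t^{2-2/\beta}$. Hence $\Omega_3\to\mu$ and $\Omega_1/\Omega_2\to1$, while both $\Omega_1$ and $x^\mu$ are asymptotic to positive multiples of $t^{1/\beta}$. This is (\ref{init}).

Let $\tau=L-t$. At an edge where $a_j\to0$ we have $B_j=-1/\tau+O(1)$, and $B_i=1/(\beta_1\tau)+O(1)$ for $i\neq j$. Since $B_1$ is the smallest, $j=1$. Thus $\tau D\to1+1/\beta_1$ and $x\to1$, and (\ref{Om}) gives the limit of $\Omega_1$. At a nut $B_i=1/\tau+O(1)$. By (\ref{pB}) each difference $B_i-B_j$ is then asymptotic to a non-zero multiple of $\tau$. So $x\to x_0\in(0,1)$ and $\Omega_i\to\infty$. \eop

\section{The Connection Problem -- Proof of Theorem 3}\label{conn}

\head{$\bullet$ The local solution.} Write $\Omega_1=x^\mu f_1$, $\Omega_2=x^\mu f_2$, and
$$\Omega_3=\mu+\int_0^x\frac{\xi^{2\mu}f_1f_2}{1-\xi}\,d\xi,\qquad r_1=\frac{\Omega_3-\mu}x\,f_2,\qquad r_2=\frac1x\Bigl(\frac{\Omega_3}{1-x}-\mu\Bigr)f_1 .$$
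Then (\ref{euler}), (\ref{init}) are equivalent to the following equations for bounded $f_1,f_2$:
$$f_1+f_2=2\kappa+\int_0^x(r_1+r_2)\,d\xi,\qquad f_2-f_1=\int_0^x(\xi/x)^{2\mu}(r_2-r_1)\,d\xi .$$
On a small interval they define a contraction. So the solution exists and is unique, and $\Omega_3-\mu=O(x^{1+2\mu})$. By (\ref{euler}) its components are positive and increasing on the maximal interval of existence $(0,x_*)\subset(0,1)$.

\head{$\bullet$ A monodromy invariant.} On the strip $0<x<x_*$, $0\leq\phi_1\leq\pi$ define smooth functions $\phi_2,\phi_3$ by
$$\cos\frac{\phi_2}2=\sqrt{1-x}\,\cos\frac{\phi_1}2,\qquad\sinh\frac{\phi_3}2=\sqrt{\frac{1-x}x}\,\sin\frac{\phi_1}2,\qquad0<\phi_2\leq\pi .$$
In terms of $\lambda=x+(1-x)\sin^2(\phi_1/2)\in[x,1]$ we have
$$d\phi_1=\frac{d\lambda-\frac{1-\lambda}{1-x}\,dx}{\sqrt{(\lambda-x)(1-\lambda)}},\qquad d\phi_2=\frac{d\lambda}{\sqrt{\lambda(1-\lambda)}},\qquad d\phi_3=\frac{d\lambda-\frac\lambda x\,dx}{\sqrt{\lambda(\lambda-x)}} .$$
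It follows that
\begin{equation}\label{wedge}
d\phi_2\wedge d\phi_3=\frac{dx\wedge d\phi_1}x,\qquad d\phi_1\wedge d\phi_3=\frac{dx\wedge d\phi_2}{x(1-x)},\qquad d\phi_2\wedge d\phi_1=\frac{dx\wedge d\phi_3}{1-x} .
\end{equation}
Consider the linear system
\begin{equation}\label{lax}
d\psi={\cal A}\psi,\qquad{\cal A}=\sum_{i=1}^3\Omega_iJ_i\,d\phi_i=
\begin{pmatrix}0&\Omega_3d\phi_3&\Omega_2d\phi_2\\ \Omega_3d\phi_3&0&-\Omega_1d\phi_1\\ \Omega_2d\phi_2&\Omega_1d\phi_1&0\end{pmatrix},
\end{equation}
where the last equality defines the constant matrices $J_i$. This is a real version, in a convenient gauge, of the Fuchsian system of \cite{Dub} with poles at $\lambda=0,x,1$. We have $[J_2,J_3]=J_1$, $[J_1,J_3]=J_2$, $[J_2,J_1]=J_3$. By (\ref{wedge}), the integrability condition $d{\cal A}={\cal A}\wedge{\cal A}$ is exactly (\ref{euler}).

On the side $\phi_1=0$ we have $\phi_3=0$, so the second column of ${\cal A}$ vanishes along it. Hence there is a solution $\psi$ on the strip which equals $(0,1,0)^T$ on this side. It satisfies $\psi_2^2+\psi_3^2-\psi_1^2=1$. On the side $\phi_1=\pi$ we have $\phi_2=\pi$, so the third row of ${\cal A}$ vanishes along it. Therefore
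$${\cal M}:=\psi_3(x,\pi)\quad\hbox{is independent of }x .$$
In the rest of the section a prime denotes $\partial/\partial\phi_1$ at fixed $x$. We note that
\begin{equation}\label{phis}
\phi_2'=\sqrt{(\lambda-x)/\lambda},\qquad\phi_3'=\sqrt{(1-\lambda)/\lambda} .
\end{equation}

\head{$\bullet$ The limit $x\to0$.} The vector $\chi=e^{-\Omega_3\phi_3}\psi$ satisfies
$$\chi'=\Omega_3\phi_3'(J_3-I)\chi+(\Omega_1J_1+\Omega_2\phi_2'J_2)\chi .$$
The matrix $J_3-I$ is symmetric and non-positive, and the last matrix is $O(x^\mu)$. By variation of constants, uniformly in $\phi_1$,
$$\chi_1=\tfrac12(1-e^{-2\Omega_3\phi_3})+O(x^\mu),\qquad\chi_2=\tfrac12(1+e^{-2\Omega_3\phi_3})+O(x^\mu).$$
The third equation of the system is
$$\psi_3'=e^{\Omega_3\phi_3}(\Omega_2\phi_2'\chi_1+\Omega_1\chi_2).$$
Now $xe^{\phi_3}=(\sqrt\lambda+\sqrt{\lambda-x})^2$ and $(\Omega_3-\mu)\log x\to0$. So $\psi_3'$ is uniformly bounded, and for $\phi_1>0$ it tends to $\kappa\,(2\sin\frac{\phi_1}2)^{2\mu}$. By dominated convergence
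\begin{equation}\label{limit}
\psi_3(x,\phi_1)\to\kappa\int_0^{\phi_1}\Bigl(2\sin\frac\phi2\Bigr)^{2\mu}d\phi\quad\hbox{uniformly in }\phi_1 .
\end{equation}
For $\phi_1=\pi$ the integral is $\pi\Gamma(2\mu+1)/\Gamma(\mu+1)^2$. Hence ${\cal M}=\kappa/\kappa_*$.

\head{$\bullet$ The limit $x\to1$.} Suppose that $x_*=1$ and $\Omega_1\to\nu<\frac12$. From (\ref{euler}), the logarithmic derivative of $\Omega_2+\Omega_3$ is at most $\nu/(x(1-x))$. So $\Omega_2$ and $\Omega_3$ are $O((1-x)^{-\nu})$. By (\ref{phis}), $\phi_2'$ and $\phi_3'$ are $O(\sqrt{1-x})$. Thus the system in $\phi_1$ converges uniformly to $\psi'=\nu J_1\psi$, and ${\cal M}=\sin\pi\nu$. In particular $\kappa<\kappa_*$.

\head{$\bullet$ Absence of poles.} Conversely, let $\kappa<\kappa_*$, so that ${\cal M}<1$. Let $U$ be the set of $x\in(0,x_*)$ such that $\psi_3(x,\cdot)<1$ on $[0,\pi]$. It is open, and it contains all small $x$ by (\ref{limit}).

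Suppose that $\psi_3(x,\cdot)\leq1$ for a given $x$. The three components of $\psi$ are positive for small $\phi_1>0$. As long as they are positive, $\psi_1$ and $\psi_3$ increase, and $\psi_2^2=1-\psi_3^2+\psi_1^2\geq\psi_1^2$. Hence they remain positive up to $\phi_1=\pi$, and $\psi_3\leq{\cal M}<1$. This shows that $U$ is closed, so $U=(0,x_*)$. It also shows that
$$\psi_3'\geq\Omega_1\psi_2\geq\Omega_1\sqrt{1-\psi_3^2}.$$
Integrating over $[0,\pi]$ we find
$$\Omega_1(x)\leq\frac1\pi\arcsin{\cal M}<\frac12,\qquad0<x<x_* .$$
The last two equations of (\ref{euler}) are linear in $(\Omega_2,\Omega_3)$, with coefficients controlled by $\Omega_1$. So there is no blow-up before $x=1$. Therefore $x_*=1$ and $\nu<\frac12$. \eop

\section{Critical Behaviour of the Metric}\label{crit}

Let $\Omega$ be a solution of Theorem 3 with $\kappa<\kappa_*$. We put
$$\beta_0=1+\frac1{2\mu},\qquad\beta_1=\frac1{2\nu}-1 .$$

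\head{Lemma 4:} {\it 1) If $\beta_0\geq2$, a conformal multiple of (\ref{tod}) has an edge of slope $\beta_0$ at $x=0$.

2) A conformal multiple of (\ref{tod}) has an edge at $x=1$ if and only if $\beta_1\leq2$ or $\beta_1=\beta_0-2$. The slope is $\beta_1$.

3) If $m=2/\beta_1$ is an integer, this multiple can be chosen so that its coefficients satisfy the smoothness criterion at $x=1$.}

\pf We treat the two points together, by setting
$$\begin{array}{llll}
s=x/(2-x),&(u,v,w)=(\Omega_1,\Omega_2,\Omega_3),&\gamma=\mu&\hbox{near }x=0,\\[2pt]
s=(1-x)/(1+x),&(u,v,w)=(\Omega_3,\Omega_2,-\Omega_1),&\gamma=-\nu&\hbox{near }x=1 .
\end{array}$$
We write $\sigma_u,\sigma_v,\sigma_w$ for the corresponding forms. In both cases $w\to\gamma>-\frac12$ as $s\to0$. With $\partial=s\,d/ds$, the system is
$$\partial u=\frac{vw}{1+s},\qquad\partial v=\frac{uw}{1-s},\qquad\partial w=\frac{2suv}{1-s^2},\qquad v^2-u^2=w^2-\mu^2 .$$
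Let $R=(v-u)/(v+u)\in(-1,1)$ and $X=\rho^2=s(u+v)^2/4$. Then
\begin{equation}\label{XR}
\frac{\partial X}X=\Lambda:=1+\frac{2w(1-sR)}{1-s^2},\qquad\partial w=\frac{2X(1-R^2)}{1-s^2},\qquad\partial R=\frac{w(s-2R+sR^2)}{1-s^2},
\end{equation}
\begin{equation}\label{R}
R=\frac{s(w^2-\mu^2)}{4X}.
\end{equation}
Multiplying (\ref{tod}) by $(1+s)(u+v)^2/4$ we obtain
\begin{equation}\label{local}
\frac{8\,d\rho^2}{(1-s^2)\Lambda^2}+\frac{2\rho^2}{w^2}\,\sigma_w^2+\frac{1-s}{(1-R)^2}\,\sigma_u^2+\frac{1+s}{(1+R)^2}\,\sigma_v^2 .
\end{equation}

Since $\Lambda\to1+2\gamma>0$, the function $X$ decreases to zero as $s\to0$, at least like a positive power of $s$. We take it as the independent variable. By (\ref{XR}), $dw/dX$ is bounded. Hence $w-\gamma=O(X)$ and $\Lambda=1+2\gamma+O(X+s)$, which gives
$$s\sim s_0\,\rho^{2/(1+2\gamma)},\qquad s_0>0 .$$
At $x=1$ this exponent is $m+2$, where $m=2/\beta_1>0$. There are two cases for $R$.

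If $\gamma^2=\mu^2$, then (\ref{R}) gives $R=O(s)$. So $dw/dX\to2/(1+2\gamma)$, and $R/s\to\gamma/(1+2\gamma)$. This case occurs at $x=0$, and it occurs at $x=1$ when $\nu=\mu$, that is, when $\beta_1=\beta_0-2$.

If $\gamma^2\neq\mu^2$, we are at $x=1$, and (\ref{R}) gives $R\sim R_0\rho^m$ with $R_0\neq0$.

Under the conditions stated in 1) and 2), $s/\rho$ and $R/\rho$ therefore have finite limits. Equations (\ref{XR}) and $\rho\,d/d\rho=(2/\Lambda)\partial$ then show that $s,R,w$ are $C^1$ functions of $\rho$ up to $\rho=0$. The arc length in (\ref{local}) is a $C^2$ function of $\rho$, so (\ref{local}) has an edge. Its slope is $(1+2\gamma)/(2|\gamma|)$, which is $\beta_0$ or $\beta_1$.

It remains to exclude $m<1$ with $\nu\neq\mu$ in 2). At an edge, the ratio of the two non-collapsing lengths differs from $1$ by at most a constant times the ratio of the collapsing length to one of them. This property is conformally invariant. By (\ref{local}) it would give $\rho^m=O(\rho)$, which is false.

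To prove 3), write $s=X^{1+m/2}Y$ and $w=\gamma+X\omega$. The function $\omega$ is bounded and $Y\to s_0$. By (\ref{R}), the quantities $s^2$, $sR$, $R^2$ are polynomials in $X,Y,\omega$ divisible by $X$. Since $1+m/2=1/(1+2\gamma)$, equations (\ref{XR}) become
$$\frac{dY}{dX}=\frac YX\Bigl(\frac1\Lambda-\frac1{1+2\gamma}\Bigr)=:\Phi_1,\qquad\frac{d(X\omega)}{dX}=\frac{2(1-R^2)}{(1-s^2)\Lambda}=:\Phi_2 .$$
The functions $\Phi_i(X,Y,\omega)$ are holomorphic for bounded $Y,\omega$ and small $|X|$, and $\Phi_2=2/(1+2\gamma)+O(X)$. Hence the equations
$$Y=s_0+\int_0^X\Phi_1\,dX,\qquad\omega=\frac1X\int_0^X\Phi_2\,dX$$
define a contraction, both for bounded continuous functions on a small interval and for bounded holomorphic functions on a small disc. Thus $Y$ and $\omega$ are analytic functions of $\rho^2$, and so are $s/\rho^m$ and $R/\rho^m$. The sum of the last two coefficients of (\ref{local}) is even in the pair $(s,R)$, and their difference is odd. The criterion holds with $j=m$. \eop

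\section{The Case $\mu=\frac12$ in Closed Form}\label{theta}

We put $x=\vartheta_2^4/\vartheta_3^4$, where $0<q<1$. Then $1-x=\vartheta_4^4/\vartheta_3^4$ and $q\,dx/dq=x\vartheta_4^4$. The system (\ref{euler}) becomes
\begin{equation}\label{eulerq}
q\frac{d\Omega_1}{dq}=\vartheta_4^4\,\Omega_2\Omega_3,\qquad q\frac{d\Omega_2}{dq}=\vartheta_3^4\,\Omega_1\Omega_3,\qquad q\frac{d\Omega_3}{dq}=\vartheta_2^4\,\Omega_1\Omega_2 .
\end{equation}
Formulae of the following kind are due to Hitchin \cite{H1} and to Babich and Korotkin \cite{BK}. We verify the ones we need.

\head{Lemma 5:} {\it The solution of Theorem 3 with $\mu=\frac12$ and $\kappa=\frac14\sin z$ is
\begin{equation}\label{thetasol}
\Omega_1=\frac{-\theta_3'(z)}{2\vartheta_2\vartheta_3\theta_2(z)},\qquad\Omega_2=\frac{\theta_4'(z)}{2\vartheta_2\vartheta_4\theta_2(z)},\qquad\Omega_3=\frac{\theta_1'(z)}{2\vartheta_3\vartheta_4\theta_2(z)},
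\end{equation}
where for $z=\pi/2$ one takes the limit. The metric (\ref{tod}) is $\vartheta_2^4\vartheta_4^4\,g_z$.}

\pf Let $\{a,b,c\}=\{1,3,4\}$. Put $l=2,4,3$ for $a=1,3,4$ respectively, and let $\{j,k,l\}=\{2,3,4\}$. We use the addition formula \cite[ch.~21]{WW}
$$\vartheta_j\vartheta_k\,\theta_a(z+\xi)\theta_2(z-\xi)=\theta_a(z)\theta_2(z)\theta_j(\xi)\theta_k(\xi)+\theta_b(z)\theta_c(z)\theta_1(\xi)\theta_l(\xi).$$
We also use $\theta_1'(0)=\vartheta_2\vartheta_3\vartheta_4$ and $\theta_1'''(0)/\theta_1'(0)=\delta_2+\delta_3+\delta_4$, where $\delta_i=\theta_i''(0)/\vartheta_i$. Write $\theta_a(z+\xi)\theta_2(z-\xi)=\sum T_i(z)\xi^i/i!$. The formula gives
$$T_1=\vartheta_l^2\theta_b\theta_c,\qquad T_2=(\delta_j+\delta_k)T_0,\qquad T_3=(\delta_j+\delta_k+4\delta_l)T_1 .$$
Computing $\frac12(T_2'+T_3)$ we get
$$\theta_a'''\theta_2-2\theta_a''\theta_2'+\theta_a'\theta_2''=(\delta_j+\delta_k)\theta_a'\theta_2+2\delta_lT_1 .$$
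The operator $\partial_z^2+4q\partial_q$ annihilates every $\theta_i$. Applying it to $T_1=\theta_a'\theta_2-\theta_a\theta_2'=\vartheta_l^2\theta_b\theta_c$ we get
$$2\theta_a''\theta_2'-2\theta_a'\theta_2''=2\vartheta_l^2\theta_b'\theta_c'-2\delta_lT_1 .$$
The sum of the two identities is
$$\theta_a'''\theta_2-\theta_a'\theta_2''-(\delta_j+\delta_k)\theta_a'\theta_2=2\vartheta_l^2\theta_b'\theta_c' .$$
By the heat equation, this says that the functions $\omega_a=\theta_a'/(2\vartheta_j\vartheta_k\theta_2)$ satisfy $q\,\partial_q\omega_a=-\vartheta_l^4\omega_b\omega_c$. So $(-\omega_3,\omega_4,\omega_1)$ solves (\ref{eulerq}).

As $q\to0$ we have $x\sim16q$ and $\Omega_3\to\frac12$, while $\Omega_1$ and $\Omega_2$ are asymptotic to $\sqrt q\,\sin z$. This is (\ref{init}). Finally $dx^2/(x(1-x))=\vartheta_2^4\vartheta_4^4\,dq^2/q^2$, and
\begin{equation}\label{bOm}
1/b_1=\vartheta_2^2\vartheta_3^2\,\Omega_1,\qquad1/b_2=\vartheta_2^2\vartheta_4^2\,\Omega_2,\qquad1/b_3=\vartheta_3^2\vartheta_4^2\,\Omega_3 ,
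\end{equation}
which gives the last statement. \eop

Every $\kappa>0$ is obtained exactly once from $0<z\leq\frac\pi2$ or from $z=\frac\pi2+i\eta$ with $\eta>0$. In the first case (\ref{thetasol}) has no poles for $0<q<1$. Since $\kappa_*(\frac12)=\frac14$, Theorem 3 gives $z=\pi\nu$ when $z<\frac\pi2$.

In the second case $\theta_2(z)=-\theta_1(i\eta)$. By the product formula, its first zero is $q=e^{-\eta}$, and this zero is simple. At that point quasi-periodicity gives $\theta_1'(z)=\theta_2'(i\eta)=-2i\vartheta_2/q\neq0$. So the first pole of the solution is at $q=e^{-\eta}$.

\head{Lemma 6:} {\it Let $0<z<\frac\pi2$ or $z=\frac\pi2+i\eta$. At $q=0$ the metric $q^2g_z$ has an edge of slope $2$, and its coefficients satisfy the smoothness criterion. If $z=\frac\pi2+i\eta$, then at $q=e^{-\eta}$ a conformal multiple of $g_z$ extends smoothly to the origin of ${\bf R}^4$.}

\pf We have $q^2g_z=dq^2+\sum a_i^2\sigma_i^2$ with $a_i=qb_i$. The $q$-series show that these functions are analytic at $q=0$, that $a_3=2q+\dots$ is odd, and that $a_2(q)=a_1(-q)$ with $a_1(0)=1/(4\sin z)$. This is the criterion with $j=1$.

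For the second statement put $\rho=-\eta-\log q$. Then $\Omega_i=c_i/\rho+O(1)$ with $c_i\geq0$ and $c_3\neq0$. From (\ref{eulerq}),
$$c_1=\vartheta_4^4c_2c_3,\qquad c_2=\vartheta_3^4c_1c_3,\qquad c_3=\vartheta_2^4c_1c_2 ,$$
where the theta constants are evaluated at the pole. Solving these equations and using (\ref{bOm}) we find $b_i=\rho+O(\rho^2)$, and $b_i$ is analytic in $\rho$. With $\rho=r^2$,
$$\frac{g_z}{4\rho}=dr^2+\frac{r^2}4\sum_i\sigma_i^2+\sum_if_i(r^2)\,(r^2\sigma_i)^2 ,$$
where the $f_i$ are analytic. This metric is smooth on a neighbourhood of the origin. \eop

\section{Proof of Theorem 1}\label{pf1}

Assume that $M$ is not conformally flat. By section \ref{sing} and Lemma 1, we are in case 2) or case 3) of Lemma 2.

In case 2), $H$ preserves the metrics $h_t$, so it normalizes $K$. Condition (\ref{integer}) says that $|H\cap K|/n$ is an integer. This is a).

In case 3) no two of the functions $a_i$ coincide, because $a_i\equiv a_j$ would imply $B_i\equiv B_j$. So the adjoint action of $H$ preserves each of the three axes, and $H\subset Q_8$. In particular $\ell\geq\pi$, and (\ref{integer}) gives $\beta\leq2$. On the other hand $\beta\geq2$ by Lemma 2. We conclude that
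$$\beta=2,\qquad\ell=\pi,\qquad\mu=\tfrac12,\qquad H={\bf Z}_4\ \hbox{ or }\ H=Q_8 .$$
By Lemmas 3 and 5 the metric is conformal to some $g_z$.

If $t=L$ is a nut, the solution has a pole. Therefore $z=\frac\pi2+i\eta$ and $0<q<e^{-\eta}$. This is c).

If $t=L$ is an edge of slope $\beta_1$, then $0<q<1$ and $z=\pi\nu$, with $\nu=\frac1{2(\beta_1+1)}$. The collapsing field is $X_1$. Its period is $\pi$ if $H=Q_8$ and $2\pi$ if $H={\bf Z}_4$. Condition (\ref{integer}) at this end gives $\beta_1=2/m$, where $m$ is an integer, and $m$ is even if $H={\bf Z}_4$. This is b).

We turn to the converse. The metrics are self-dual by the computations of Lemmas 2 and 3, and they are invariant under $H$. The conditions on $H$ give (\ref{integer}) at every edge. It is enough to find a good invariant conformal factor near each end separately. For b) and c) this is done in Lemma 6 and in Lemma 4, part 3). For a), the substitution $y=1-\rho^2$ shows that the smoothness criterion holds at $y=1$. At the other end we put $y=r^2$ and multiply by $r^2/4$. The result is
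$$\frac{dr^2}F+\frac{r^2}4(\sigma_1^2+\sigma_2^2+F\sigma_3^2),$$
which is smooth on ${\bf R}^4$ near the origin, since $F$ is a polynomial in $r^2$ with constant term $1$. \eop

\noindent{\it Proof of the Corollary:} The standard action on $\widehat{{\cal O}(-4)}$ has $H={\bf Z}_4\subset K$. Its singular orbits are a fixed point and a smooth sphere, along which the slope is $2$. Case 1) of Lemma 2 is therefore impossible, and the proof above leaves a) with $n=4$ and c). These do live on the same $G$-orbifold, since they have the same isotropy groups and the same slope.

The function $x$ and the solution $\Omega$ are read off from (\ref{tod}), so $\kappa=\frac14\cosh\eta$ is an invariant of the equivariant conformal structure. LeBrun's structure is the only one with $a_1\equiv a_2$.

Finally, put $q=e^{-\eta}\xi$ with $0<\xi<1$ and let $\eta\to\infty$. The theta series give, locally uniformly in $\xi$,
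$$b_1,\,b_2\to\frac{1-\xi^2}{2\xi},\qquad b_3\to\frac{2(1-\xi^2)}{1+3\xi^2}.$$
The limit metric, divided by $b_1^2$, is (\ref{LB}) with $n=4$ and $y=(1-\xi^2)/(1+3\xi^2)$. \eop

\section{Proof of Theorem 2}\label{pf2}

Suppose that the metric exists, and choose the direction of $t$ so that (\ref{SD}) holds. Let $\beta_0$ and $\beta_1$ be the slopes at $t=0$ and $t=L$. Both ends are edges, so we are in case 3) of Lemma 2 and $\beta_0\geq2$. By Lemma 3 the metric is conformal to (\ref{tod}) on $0<x<1$, with
$$\mu=\frac1{2(\beta_0-1)},\qquad\nu=\frac1{2(\beta_1+1)}<\frac12 .$$
Theorem 3 gives $\kappa=\kappa_*(\mu)\sin\pi\nu$. By Lemma 4, either $\beta_1\leq2$ or $\beta_1=\beta_0-2$. In both cases $\beta_0\geq\beta_1$, so $\alpha_i=\pi\beta_i$, and (\ref{angles}) and (\ref{param}) follow. If the two angles are equal we may assume that $t=0$ is $\Sigma_0$, because the antipodal map interchanges the two surfaces. The numbers $\mu$ and $\kappa$ determine the solution, and this proves uniqueness.

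Conversely, let (\ref{angles}) hold and define $\mu,\nu,\kappa$ by (\ref{param}). Then $0<\nu<\frac12$ and $0<\kappa<\kappa_*$. By Theorem 3 the solution is positive and finite on $(0,1)$, and $\Omega_1\to\nu$. By Lemma 3, (\ref{tod}) is a self-dual metric on $(0,1)\times G/Q_8$. By Lemma 4, a suitable conformal multiple has an edge of cone angle $\alpha_0$ at $x=0$, where $X_3$ collapses, and an edge of cone angle $\alpha_1$ at $x=1$, where $X_1$ collapses. These are the isotropy circles of the Veronese action, so the completed space is $S^4$ with its two Veronese surfaces.

If $\alpha_0=2\pi$, then $\mu=\frac12$ and smoothness along $\Sigma_0$ follows from Lemma 6. If $\alpha_1=2\pi$, smoothness along $\Sigma_1$ follows from Lemma 4, part 3), with $m=1$. \eop

\noindent{\it Remark:} The connection formula can be tested on two classical metrics. The round sphere has
$$(a_1,a_2,a_3)=2\bigl(\sin(\tfrac\pi3-t),\ \sin(\tfrac\pi3+t),\ \sin t\bigr),$$
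and (\ref{Om}) gives $\kappa=\frac18$. The Fubini--Study metric with its $SO(3)$ action has
$$(a_1,a_2,a_3)=\bigl(\sin(\tfrac\pi4-t),\ \cos(\tfrac\pi4-t),\ \sin2t\bigr),$$
and (\ref{Om}) gives $\kappa=\sqrt2/8$. These are the values of $\frac14\sin\pi\nu$ for $\nu=\frac16$ and $\nu=\frac14$, namely the cases $m=1$ and $m=2$ of Theorem 1 b).

\end{document}
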